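\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newcommand{\Z}{\mathbb{Z}}

\title{A Short Proof of Kikyo's Theorem on Theories with an Automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $T$ be model complete and let $T_\sigma$ be the theory of its
models equipped with an automorphism. Kikyo proved that for unstable
$T$ there is no model companion of $T_\sigma$ if $T$ lacks the
independence property, or if $T_\sigma$ has the amalgamation property.
We prove both cases by one short argument, from a compactness lemma and
the pigeonhole principle. The same lemma gives short proofs of the
corresponding theorems for the fcp and the strict order property.
\end{abstract}

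\section{Introduction}

Chatzidakis and Pillay \cite{ChP} developed the theory of the model
companion of $T_\sigma$ for stable $T$, assuming that it exists.
Kudaibergenov showed that it does not exist when $T$ is stable with the
finite cover property (fcp); see \cite[Fact 3.5]{K}. Baldwin and Shelah
\cite{BS} later determined the stable theories for which it does.

For unstable $T$, Kikyo \cite[Theorems 3.1 and 3.3]{K} ruled out a model
companion in two cases: when $T$ does not have the independence
property, and when $T_\sigma$ has the amalgamation property. He deduced
that the fcp always rules out a model completion. He treats the two
cases separately. Each time he introduces an auxiliary theory, finds a
complete $\sigma$-invariant average type from any of its models, and
then reinterprets a constant in a finite fragment. The second auxiliary
theory also describes a submodel carrying partial Skolem functions.
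Kikyo and Shelah \cite{KS} extended the first case to all theories with
the strict order property. Their proof stabilizes a decreasing family of
sets of formulas along a cut in a saturated model.

In this paper we prove all these non-existence theorems without
auxiliary theories, invariant types or stabilization. Instead of
constructing a solution of a formula $\theta(x,\sigma(x))$, we look at
what prevents one. It is always a finite list of $L$-formulas with
parameters that tells $u$ from $v$ whenever $\theta(u,\sigma(v))$ holds
(Lemma \ref{lem}). For unstable $T$, one formula on the list must then
alternate infinitely often along an indiscernible sequence. This gives
the independence property at once. Under amalgamation the parameters can
be taken in a Skolem hull, where no formula alternates.

Several ingredients come from earlier work. The idea of asking for a
fixed point between $a$ and $\sigma^k(a)$ is Kikyo's, and so is the use
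of a Skolem hull of indiscernibles of order type $\Z+\Z$. The formula in
Section 4 is that of \cite{KS}. Taking an ultrapower of an extension of
$(M,\mathrm{id})$, as in Corollary \ref{fcp}, is Kudaibergenov's device.
Lemma \ref{lem} is a finite form of the usual criterion for extending an
automorphism. The set of formulas in its proof occurs in
\cite[Lemma 4.3]{BS}, and a related criterion for fixed types is
\cite[Lemma 4.3]{K}. Our contribution is to combine this finite form
with the pigeonhole principle, in place of the constructions above.

\section{Preliminaries}

Throughout, $T$ is a model complete theory in a language $L$, not
necessarily complete, and $T_\sigma$ is $T$ together with the axioms
saying that $\sigma$ is an $L$-automorphism. Letters such as $x,y,a,b$
stand for finite tuples. An \emph{extension} of a model of $T_\sigma$
always means an extension which is a model of $T_\sigma$. It is
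$L$-elementary, and we write $\sigma$ for its automorphism too.

We use two textbook facts; see \cite{H}. The first holds because
$T_\sigma$ is universal-existential and each $L$-formula is existential
modulo $T$.

\begin{Fact}\label{ec}
Suppose $T_\sigma$ has a model companion $T_A$. Then the models of $T_A$
are the existentially closed models of $T_\sigma$. In particular, if
$(N,\sigma)\models T_A$, $\theta(x,x')$ is an $L(N)$-formula, and
$\theta(x,\sigma(x))$ has no solution in $N$, then it has none in any
extension. Moreover, $T_A$ is a model completion exactly when $T_\sigma$
has the amalgamation property.
\end{Fact}

A complete theory is unstable if, for some formula $\varphi(x,y)$, one
of its models contains a sequence $\langle a_i:i<\omega\rangle$ such
that $\varphi(a_i,a_j)$ holds exactly when $i<j$. The
Ehrenfeucht--Mostowski construction then gives the following.

\begin{Fact}\label{EM}
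Let $\varphi$ witness that a completion $T'$ of $T$ is unstable, and let
$L_S$ be the language of a Skolemization of $T'$. The Skolemization has
a model $M$ with an $L_S$-indiscernible sequence
$\langle a_i:i\in\Z\rangle$ and an $L_S$-automorphism $\sigma$ such that
$\sigma(a_i)=a_{i+1}$, and $\varphi(a_i,a_j)$ holds exactly when $i<j$.
\end{Fact}

Say that a formula $\chi(x,d)$ \emph{alternates} on
$\langle a_i:i<\omega\rangle$ if its truth values at $a_i$ and $a_{i+1}$
differ for infinitely many $i$. If the sequence is indiscernible, then
$\chi(x,z)$ has the independence property. Indeed, any pattern of $n$
truth values occurs along some increasing subsequence, and hence, for a
suitable parameter in place of $d$, along $a_1,\dots,a_n$.

Fix a non-principal ultrafilter on $\omega$. We write $M^*\supseteq M$
for the ultrapower of $M$, and $[c_k]$ for the class of
$\langle c_k:k<\omega\rangle$.

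\section{Non-existence of the model companion}

\begin{Lemma}\label{lem}
Let $(K,\sigma)\models T_\sigma$ and let $\theta(x,x')$ be an
$L(K)$-formula such that $\theta(x,\sigma(x))$ has no solution in any
extension of $(K,\sigma)$. Then there are finitely many $L(K)$-formulas
such that, whenever $u,v\in K$ satisfy $\theta(u,\sigma(v))$, one of
them has different truth values at $u$ and $v$.
\end{Lemma}

\begin{proof}
Consider the set
\[
\{\theta(x,x')\}\cup
\{\chi(x,m)\leftrightarrow\chi(x',\sigma(m)) : \chi\in L,\ m\in K\}.
\]
If $(c,c')$ realized it in an elementary extension of $K$, the map
$\sigma\cup\{c\mapsto c'\}$ would be elementary. It would extend to an
automorphism of a further elementary extension, in which $c$ solves
$\theta(x,\sigma(x))$. So some finite subset has no realization in $K$.
Take the formulas $\chi(x,m)$ occurring in that subset. If
$\theta(u,\sigma(v))$ holds, then for one of them $\chi(u,m)$ and
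$\chi(\sigma(v),\sigma(m))$ have different truth values. The latter is
equivalent to $\chi(v,m)$.
\end{proof}

\begin{Theorem}[Kikyo]\label{main}
Let $T'$ be an unstable completion of $T$. If $T'$ does not have the
independence property, or if $T_\sigma$ has the amalgamation property,
then $T_\sigma$ has no model companion.
\end{Theorem}

\begin{proof}
Suppose $T_A$ is a model companion. Take $\varphi$, $(M,\sigma)$ and the
$a_i$ from Fact \ref{EM}, and extend the $L(\sigma)$-reduct of
$(M,\sigma)$ to $(N,\sigma)\models T_A$. Put $b=[a_k]\in M^*\subseteq N^*$
and
\[
\theta(x,x',y):\qquad x=x'\ \wedge\ \neg\varphi(x,a_0)\ \wedge\ \varphi(x,y).
\]
If $\sigma(c)=c$, then applying $\sigma^k$ shows that $\varphi(c,a_0)$
is equivalent to $\varphi(c,a_k)$. So no $\theta(x,\sigma(x),a_k)$ has a
solution in $N$. By \L o\'s's theorem, $\theta(x,\sigma(x),b)$ has no
solution in $N^*$, and by Fact \ref{ec} it has none in any extension of
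$N^*$.

On the other hand, $\theta(a_{i+1},\sigma(a_i),b)$ holds for all
$i\geq0$. So each pair $a_i,a_{i+1}$ is told apart by one of the
finitely many formulas that Lemma \ref{lem} gives over $N^*$. One of
these formulas therefore alternates on $\langle a_i:i<\omega\rangle$,
and $T'$ has the independence property. This settles the first case.

Now assume amalgamation. Put $b_j=\sigma^j(b)=[a_{k+j}]$. By \L o\'s's
theorem, the sequence $\langle a_i:i\in\Z\rangle$ followed by
$\langle b_j:j\in\Z\rangle$ is $L_S$-indiscernible in $M^*$. Let $K$ be
its Skolem hull. Since $\sigma$ is an $L_S$-automorphism of $M^*$
permuting the sequence, $(K,\sigma)\models T_\sigma$. Every extension of
$K$ amalgamates with $N^*$ over $K$, so $\theta(x,\sigma(x),b)$ has no
solution in any extension of $K$. The previous paragraph thus applies
with $K$ in place of $N^*$, and some $L(K)$-formula alternates. But this
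formula can be written as an $L_S$-formula whose parameters are among
the $b_j$ and the $a_i$ with $i\leq r$, for some $r$. By
indiscernibility it has the same truth value at all $a_i$ with $i>r$, a
contradiction.
\end{proof}

To pass from instability to the fcp we need, as in \cite{K}, Shelah's
description of the stable theories with the fcp.

\begin{Fact}[{\cite[Theorem II.4.4]{S}}]\label{Sh}
If a complete stable theory has the fcp, then there are a formula
$E(x,x',y)$ and parameters $c_k$ $(k<\omega)$ in some model such that
$E(x,x',c_k)$ is an equivalence relation with finitely many, but at
least $k$, classes.
\end{Fact}

\begin{Corollary}[Kikyo]\label{fcp}
If some completion of $T$ has the fcp, then $T_\sigma$ has no model
completion. If in addition $T_\sigma$ has the amalgamation property,
then it has no model companion.
\end{Corollary}

\begin{proof}
By Fact \ref{ec} and Theorem \ref{main}, it is enough to show that a
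stable completion with the fcp rules out a model companion $T_A$. This
is Kudaibergenov's theorem, which we also derive from the lemma.

Take $E$ and a model $M$ containing the $c_k$ from Fact \ref{Sh}, and
extend $(M,\mathrm{id})$ to $(N,\sigma)\models T_A$. Every class of
$E(x,x',c_k)$ in $N$ meets $M$, so it is preserved by $\sigma$. Hence,
for $c=[c_k]$, the formula $\neg E(x,\sigma(x),c)$ has no solution in
$N^*$, nor in any extension. By Lemma \ref{lem}, finitely many formulas
tell apart any two tuples of $M^*$ that are inequivalent under
$E(x,x',c)$, because $\sigma$ is the identity on $M^*$. This is
impossible, as $M^*$ contains infinitely many pairwise inequivalent
tuples.
\end{proof}

\section{Further remarks}

A change of formula in the proof of Theorem \ref{main} gives the main
result of \cite{KS}.

\begin{Theorem}[Kikyo and Shelah]\label{SOP}
If some completion of $T$ has the strict order property, then $T_\sigma$
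has no model companion.
\end{Theorem}

\begin{proof}
Suppose it has one. Choose $M$, $N$, $a_i$ and $b$ as in the proof of
Theorem \ref{main}, taking for $\varphi$ a definable strict partial
order $<$ with an infinite chain. Let $\theta(x,x',y)$ be
$a_0<x<y\ \wedge\ x'<x$. A solution $c\in N$ of
$\theta(x,\sigma(x),a_k)$, with $k\geq0$, would give
\[
a_k=\sigma^k(a_0)<\sigma^k(c)\leq c<a_k .
\]
So $\theta(x,\sigma(x),b)$ has no solution in $N^*$, nor in any
extension. But $\theta(a_j,\sigma(a_i),b)$ holds whenever $i\geq0$ and
$j\geq i+2$. By Lemma \ref{lem}, finitely many formulas tell apart any
two of $a_0,a_2,a_4,\dots$, which is impossible.
\end{proof}

Lemma \ref{lem} says that the graph joining $u$ to $v$ when
$\theta(u,\sigma(v))$ holds has a proper colouring by finitely many
definable sets. In Corollary \ref{fcp} and Theorem \ref{SOP} the graph
contains an infinite clique, so it has no finite colouring at all. In
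Theorem \ref{main} it contains an infinite path, and each of the two
hypotheses serves only to exclude a definable colouring of that path.
The argument does not decide whether instability alone rules out a model
companion.

\end{document}
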